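\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Mutation times in a birth-death branching process:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the stochastic Luria-Delbr\"uck model with a mutation rate of order $1/n$. Cheek and Antal proved that the mutation times, seen from the moment when the population reaches size $n$, converge to a Poisson process with exponential intensity. We give a short proof. It treats the wildtype and total population sizes together, and uses the law of large numbers for a random walk in place of the branching process's martingale limit. It also covers their generalised model, under a weaker hypothesis.
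\end{abstract}

\section{Introduction}

How many mutants does a growing cell population contain? The question goes back to the experiments of Luria and Delbr\"uck \cite{ld} on bacterial resistance, and to the distribution which Lea and Coulson \cite{lc} derived to describe them. Kendall \cite{dk} let both wildtype and mutant cells divide and die at random. His two-type branching process is now widely used for tumours, where it is natural to observe the population on reaching a given size (see for example \cite{inm,kl}).

Cheek and Antal \cite{ca} gave a rigorous treatment of the regime in which this size is large and the mutation rate is inversely proportional to it. Their central result \cite[Theorem 4.2]{ca} is a Poisson limit for the mutation times, from which limits for the clone sizes and the number of mutants follow. The difficulty is that the time at which the total population reaches $n$ depends on the mutations being counted. They overcome it by first proving the limit at the time when the wildtype population reaches $n$, and then showing that the two times are close. Richer models have since been studied in \cite{ca2,vb,bl}, but we know of no shorter proof of the original theorem.

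Our objective is to prove the theorem in one pass. We use a single fact about wildtype growth: the population size divided by its time integral converges to a positive constant. This fact yields an inequality which bounds both the number and the ages of the mutant clones, at any time when there are at most $n$ wildtype cells. So we can work directly at the time of observation, whichever population is being measured.

Section \ref{sec:model} sets up the model and Section \ref{sec:limit} states the results. Section \ref{sec:disc} compares our argument with earlier work, and Section \ref{sec:proofs} contains the proofs. Appendix \ref{app:gen} allows more general cell growth. For completeness, Appendix \ref{app:lt} proves the only other theorem of \cite{ca}, a large time limit which is mostly due to \cite{sj,dm}. Neither appendix is needed for the main proof.

\section{Two-type model}\label{sec:model}

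The model is built from three independent ingredients.
\begin{enumerate}
\item The wildtype population $A(\cdot)$ is a linear birth-death process, started from a fixed $A(0)\in\mathbb{N}$. Each cell divides at rate $\alpha_A$ and dies at rate $\beta_A$, with $\lambda_A=\alpha_A-\beta_A>0$.
\item The clones $Y_1(\cdot),Y_2(\cdot),\dots$ are i.i.d.\ linear birth-death processes, each started from one cell. Their rates $\alpha_B,\beta_B\geq0$ are arbitrary, and $\lambda_B=\alpha_B-\beta_B$.
\item $N(\cdot)$ is a Poisson process of rate $1$, with jump times $0<\Gamma_1<\Gamma_2<\cdots$.
\end{enumerate}
All paths are right-continuous and bounded on bounded intervals. Let
\[
\Lambda(t)=\int_0^tA(s)\,ds
\]
be the total time lived by wildtype cells up to time $t$, with $\Lambda(t)=0$ for $t<0$. When each wildtype cell produces mutants at rate $\nu_n>0$, the numbers of mutations and of mutant cells at time $t$ are
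\[
K^{(n)}(t)=N\big(\nu_n\Lambda(t)\big)
\qquad\text{and}\qquad
B^{(n)}(t)=\sum_{i=1}^{K^{(n)}(t)}Y_i\big(t-T_i^{(n)}\big).
\]
Here $T_i^{(n)}$ is the $i$th jump time of $K^{(n)}$, so that $\nu_n\Lambda(T_i^{(n)})=\Gamma_i$ whenever $T_i^{(n)}$ is finite. Thus $K^{(n)}$ is a Cox process with intensity $\nu_nA(\cdot)$. As in \cite{ca}, the same ingredients serve for every $n$.

The two times of observation are
\[
\tau_n=\inf\{t\geq0:A(t)\geq n\}
\qquad\text{and}\qquad
\sigma_n=\inf\{t\geq0:A(t)+B^{(n)}(t)\geq n\},
\]
where $\inf\emptyset=\infty$.

\section{Large population small mutation limit}\label{sec:limit}

Assume that $n\nu_n\to\theta\in(0,\infty)$, and let $(\rho_n)$ be either of the sequences $(\tau_n)$ and $(\sigma_n)$. Put
\[
K^*(t)=N\Big(\frac{\theta}{\lambda_A}e^{\lambda_At}\Big),\qquad t\in\mathbb{R}.
\]
This is a Poisson process on $\mathbb{R}$ with intensity $\theta e^{\lambda_At}$. Its points are $T_i^*=\lambda_A^{-1}\log(\lambda_A\Gamma_i/\theta)$.

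\begin{theorem}[Mutation times; Cheek and Antal]\label{main}
Given $\rho_n<\infty$, the finite dimensional distributions of $(K^{(n)}(\rho_n+t))_{t\in\mathbb{R}}$ converge to those of $(K^*(t))_{t\in\mathbb{R}}$ as $n\to\infty$.
\end{theorem}

The other limits of \cite[Section 4]{ca} come out of the same proof.

\begin{corollary}[Observation times and clone sizes]\label{cor}
Given $\rho_n<\infty$, as $n\to\infty$:
\begin{enumerate}
\item $T_i^{(n)}-\rho_n\to T_i^*$ in distribution, for each $i$;
\item $\tau_n-\sigma_n\to0$ in probability;
\item the list of clone sizes $\big(Y_i(\rho_n+t-T_i^{(n)})\big)_{i\leq K^{(n)}(\rho_n+t)}$ converges in distribution to $\big(Y_i(t-T_i^*)\big)_{i\leq K^*(t)}$, jointly over any finite set of times $t$.
\end{enumerate}
\end{corollary}

Part 2 is \cite[Proposition 4.1]{ca}. Summing the list in part 3, counting its entries in a given set, and taking its maximum give \cite[Propositions 4.3, 4.5 and 4.6]{ca}. In particular, $B^{(n)}(\rho_n)$ converges to the total size of a Poisson$(\theta/\lambda_A)$ number of clones with independent Exponential$(\lambda_A)$ ages. This is the generalised Luria-Delbr\"uck distribution of \cite{ka,kl}.

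\section{Discussion}\label{sec:disc}

The proof in \cite{ca} starts from the martingale limit $e^{-\lambda_At}A(t)\to W$, and from the fact that $W>0$ whenever the wildtype survives. It has five lemmas. Two of them deal with the conditioning. The third proves the limit at $\tau_n$, by dominating the rescaled intensities. The fourth applies that limit to an auxiliary increasing mutant process, in order to bound $B^{(n)}(\sigma_n)$. The fifth traps $\sigma_n$ between $\tau_{n-a_n}$ and $\tau_n$, for an intermediate scale $a_n$, so that the limit can be transferred to $\sigma_n$. In their sequel, Cheek and Antal again single out the hitting time of the total population as a main source of complexity \cite[Section 6.1]{ca2}.

In our proof the bound on the mutants comes first, from inequality \eqref{key} below, which needs no prior limit theorem for the mutation times. The separate treatment of $\tau_n$, the auxiliary process, the intermediate scale and the transfer are then unnecessary. That $\tau_n-\sigma_n\to0$ becomes a consequence. The variable $W$ is not needed either, and in fact the argument applies to branching processes for which $W$ vanishes identically (Appendix \ref{app:gen}).

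Three things are taken from \cite{ca}: the coupling over $n$, the idea of bounding the mutants by the running maxima of finitely many clones, and the observation that a wildtype population which dies out produces no mutations once $n$ is large. Lemma \ref{ratio} is classical. Its proof is the time change associated with Lamperti \cite{jl} (see also \cite[Chapter 6]{ek}), and it amounts to the consistency of the maximum likelihood estimator of $\lambda_A$ (see Keiding \cite{nk}). Changes of clock have been applied to other mutation problems by Chaumont and Nguyen \cite{cn}, and by Houchmandzadeh \cite{bh}, who uses the wildtype size as the independent variable. Our contribution is to see that Lemma \ref{ratio}, through \eqref{key}, is enough for the whole theorem.

\section{Proofs}\label{sec:proofs}

Let $S$ be the event that $A$ never hits $0$. The gambler's ruin formula gives $\PP[S]=1-(\beta_A/\alpha_A)^{A(0)}>0$.

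\begin{lemma}\label{ratio}
Almost surely on $S$, $A(t)/\Lambda(t)\to\lambda_A$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $X$ be a random walk from $A(0)$, which steps up at rate $\alpha_A$ and down at rate $\beta_A$. Divide each of its holding times at a state $j\geq1$ by $j$, and stop it at $0$. The result has jump rates $j\alpha_A$ and $j\beta_A$, so we may take it to be $A$. Each stay of $A$ at $j$ adds the original holding time to $\Lambda$, and hence $A(t)=X(\Lambda(t))$. On $S$ we have $\Lambda(t)\geq t$, and $X(u)/u\to\lambda_A$ by the strong law of large numbers.
\end{proof}

Since $A/\Lambda$ is the logarithmic derivative of $\Lambda$,
\begin{equation}\label{logder}
\Lambda(t)=\Lambda(s)\exp\left(\int_s^t\frac{A(u)}{\Lambda(u)}\,du\right),\qquad s,t>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an outcome in $S$ for which the limit of Lemma \ref{ratio} holds. As $A\geq1$, the number $c=\inf_{t>0}A(t)/\Lambda(t)$ is positive. Put $L=\sup_n n\nu_n/c<\infty$. Since $A$ tends to infinity by unit steps, for $n\geq A(0)$ we have $\rho_n\leq\tau_n<\infty$ and
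\begin{equation}\label{sandwich}
A(\rho_n)\leq n\leq A(\rho_n)+B^{(n)}(\rho_n).
\end{equation}
Suppose that clone $i$ has appeared by time $\rho_n$, and let $a=\rho_n-T_i^{(n)}$ be its age. Recalling that $\Gamma_i=\nu_n\Lambda(T_i^{(n)})$, we get from \eqref{logder} and \eqref{sandwich} that
\begin{equation}\label{key}
\Gamma_i\,e^{ca}\;\leq\;\nu_n\Lambda(\rho_n)\;\leq\;\nu_nA(\rho_n)/c\;\leq\;L.
\end{equation}
So $i\leq N(L)$ and $a\leq c^{-1}\log(L/\Gamma_i)$. Neither bound involves $n$, and each $Y_i$ is bounded on bounded intervals. Hence $B^{(n)}(\rho_n)$ is bounded in $n$.

Now \eqref{sandwich} gives $A(\rho_n)/n\to1$, and in particular $\rho_n\to\infty$. By \eqref{logder} and Lemma \ref{ratio}, for every $t\in\mathbb{R}$,
\begin{equation}\label{clock}
\nu_n\Lambda(\rho_n+t)\;\sim\;\nu_n\Lambda(\rho_n)\,e^{\lambda_At}\;\sim\;\frac{\nu_nA(\rho_n)}{\lambda_A}\,e^{\lambda_At}\;\longrightarrow\;\frac{\theta}{\lambda_A}e^{\lambda_At}.
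\end{equation}
Fix $t_1,\dots,t_m$. With probability one $N$ has no jump at any of the points $\theta e^{\lambda_At_j}/\lambda_A$. Therefore $Z_n=(K^{(n)}(\rho_n+t_j))_{j\leq m}$ converges to $Z=(K^*(t_j))_{j\leq m}$ almost surely on $S$.

Off $S$, both $\sup_tA(t)$ and $\Lambda(\infty)$ are finite. Once $\nu_n\Lambda(\infty)<\Gamma_1$ and $n>\sup_tA(t)$, there are no mutations and $\rho_n=\infty$. So for bounded continuous $f$, bounded convergence and the independence of $Z$ and $S$ give
\begin{equation}\label{cond}
\EE[f(Z_n)\mid\rho_n<\infty]
=\frac{\EE[f(Z_n);\,\rho_n<\infty]}{\PP[\rho_n<\infty]}
\longrightarrow\frac{\EE[f(Z);\,S]}{\PP[S]}=\EE[f(Z)],
\end{equation}
which is the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The limits are independent of $S$. So, as in \eqref{cond}, it is enough to prove almost sure convergence on $S$. The limit in \eqref{clock} is less than $\Gamma_i$ for $t<T_i^*$ and greater than $\Gamma_i$ for $t>T_i^*$. Hence $T_i^{(n)}-\rho_n\to T_i^*$. This holds for both choices of $\rho_n$, and subtracting gives $\tau_n-\sigma_n\to0$.

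For part 3, fix $t$. We have seen that $K^{(n)}(\rho_n+t)=K^*(t)$ for large $n$. Each $T_i^*$ has a density and is independent of $Y_i$, which has countably many jumps. So almost surely $Y_i$ is continuous at $t-T_i^*$ for every $i\leq K^*(t)$, and each entry of the list converges.
\end{proof}

\appendix

\section{Generalised two-type model}\label{app:gen}

Keep the construction of Section \ref{sec:model}, but allow $A$ and the i.i.d.\ clones $Y_i$ to be any $[0,\infty)$-valued c\`adl\`ag processes. Define $S=\{\Lambda(\infty)=\infty\}$, and suppose that $\PP[S]>0$.

\begin{prop}[General growth]\label{gen}
Let $\lambda_A>0$. Suppose that, almost surely, $A(t)/\Lambda(t)\to\lambda_A$ on $S$ and $A$ is bounded off $S$. Then Theorem \ref{main} and Corollary \ref{cor} hold.
\end{prop}

\begin{proof}
We need only check that $\rho_n<\infty$, $\rho_n\to\infty$ and $A(\rho_n)/n\to1$ on $S$. From \eqref{clock} onwards the proofs are unchanged.

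On $S$ we have $A(t)\to\infty$, so $\rho_n<\infty$. For $n>A(0)$, right-continuity gives $\rho_n>0$ and
\[
A(\rho_n-)\leq n\leq A(\rho_n)+B^{(n)}(\rho_n).
\]
Take $c=\lambda_A/2$, and choose $t_0$ such that $A\geq c\Lambda>0$ on $[t_0,\infty)$. For large $n$ we have $\nu_n\Lambda(t_0)<\Gamma_1$, so that every clone appears after $t_0$. Then \eqref{key} holds with $A(\rho_n-)$ in place of $A(\rho_n)$, and $B^{(n)}(\rho_n)$ is bounded as before. Thus $A(\rho_n)\geq n-O(1)$ and $\rho_n\to\infty$. Since $\Lambda$ is continuous, the hypothesis implies $A(t-)/A(t)\to1$. Together with $A(\rho_n-)\leq n$, this gives $A(\rho_n)/n\to1$.
\end{proof}

In \cite[Appendix A]{ca} it is assumed that $e^{-\lambda_At}A(t)\to W$, and that $A$ is eventually zero on $\{W=0\}$. On $\{W>0\}$, integration gives $\Lambda(t)\sim We^{\lambda_At}/\lambda_A$. So $S=\{W>0\}$, and Proposition \ref{gen} applies.

Our hypothesis is strictly weaker. Let $A$ be a Markov branching process in which each cell is replaced at rate $r$ by $k$ cells with probability $p_k$, where $1<\sum_kkp_k<\infty$. The proof of Lemma \ref{ratio} works with $X$ a compound Poisson process and $\lambda_A=r(\sum_kkp_k-1)$, so Proposition \ref{gen} applies. But if $\sum_{k\geq1}p_k\,k\log k=\infty$, the Kesten-Stigum theorem says that $e^{-\lambda_At}A(t)\to0$ almost surely \cite[Section III.7]{an}.

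\section{Large time limit}\label{app:lt}

Return to birth-death growth, fix the mutation rate $\nu$, and drop the index $n$. The next statement involves the classical almost sure limit $W=\lim_{t\to\infty}e^{-\lambda_At}A(t)$ \cite[Section III.7]{an}. It is \cite[Theorem 3.2]{ca}, where part 1 is credited to Janson \cite{sj} and part 3 to Durrett and Moseley \cite{dm}. Martingale methods are standard here (see also \cite{nca}), and our use of Doob's inequality follows Janson. One formula serves for all three cases.

\begin{theorem}[Large time limit]
Almost surely, as $t\to\infty$:
\begin{enumerate}
\item $e^{-\lambda_At}B(t)\to\nu W/(\lambda_A-\lambda_B)$ if $\lambda_A>\lambda_B$;
\item $t^{-1}e^{-\lambda_At}B(t)\to\nu W$ if $\lambda_A=\lambda_B$;
\item $e^{-\lambda_Bt}B(t)\to V$ if $\lambda_A<\lambda_B$, where $V\geq0$ has mean $\nu A(0)/(\lambda_B-\lambda_A)$.
\end{enumerate}
\end{theorem}

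\begin{proof}
Let $\lambda=\max(\lambda_A,\lambda_B)$. We have $\EE A(t)=A(0)e^{\lambda_At}$ and
\[
\EE B(t)=\nu\int_0^te^{\lambda_B(t-s)}\,\EE A(s)\,ds\leq\nu A(0)te^{\lambda t}.
\]
Compensating the unit jumps of $B$ gives the mean zero martingale $R(t)=B(t)-\int_0^t(\nu A+\lambda_BB)\,ds$, with
\[
\EE[R(t)^2]=\EE\int_0^t\big(\nu A+(\alpha_B+\beta_B)B\big)\,ds=O(te^{\lambda t}).
\]
By Doob's inequality $\EE[\sup_{t\leq k}R(t)^2]\leq4\EE[R(k)^2]$, the sum $\sum_{k\geq1}e^{-4\lambda k/3}\sup_{t\leq k}R(t)^2$ has finite mean. So $|R(t)|\leq Ge^{2\lambda t/3}$ for all $t$, with $G$ square integrable. Solving the linear equation $(B-R)'=\lambda_B(B-R)+\nu A+\lambda_BR$ yields
\[
B(t)=R(t)+\int_0^te^{\lambda_B(t-s)}\big[\nu A(s)+\lambda_BR(s)\big]\,ds.
\]
If $\lambda_A\geq\lambda_B$, the bracket is $(\nu W+o(1))e^{\lambda_As}$, and integration gives parts 1 and 2. If $\lambda_A<\lambda_B$, then $e^{-\lambda_Bt}B(t)$ tends to the absolutely convergent integral $V=\int_0^\infty e^{-\lambda_Bs}[\nu A(s)+\lambda_BR(s)]\,ds$, whose mean follows from Fubini's theorem.
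\end{proof}

\end{document}
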